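\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\kg}{\kappa_\varphi}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\dF}{d_{\mathcal F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Well-posedness and lifespan of the anisotropic\\ curvature flow of immersed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For an arbitrary norm $\varphi$, we prove existence, uniqueness and stability of the anisotropic curvature flow starting from any continuous, locally injective closed planar curve of zero measure. The curve is $\varphi$-regular at positive times, and its remaining lifetime is always comparable to the area of one of its loops. Embedded curves stay $\varphi$-regular until they shrink to a point.
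\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns closed immersed curves in the plane moving by anisotropic curvature. Given a norm $\varphi$ on $\R^2$, the \emph{anisotropy}, and a curve $u_0:S^1\to\R^2$, we look for curves $u(\cdot,t)$ which start from $u_0$ and solve
\begin{equation}\label{eq}
u_t^\perp=\varphi^\circ(\nu)\,\kg\,\nu .
\end{equation}
Here $u_t^\perp$ is the normal velocity, $\nu$ the unit normal, $\varphi^\circ$ the dual norm and $\kg$ the anisotropic curvature. We assume neither smoothness nor strict convexity of $\varphi$, and we allow $u_0$ to have infinite length.

For smooth and elliptic anisotropies the theory is classical. Angenent \cite{An1,An2} proved short time existence, also for certain rough data. He and Oaks \cite{Oaks} showed that at the first singular time the curve loses a self-intersection or shrinks to a point, which extends Grayson's theorem \cite{Gr}. In the isotropic case, Lauer \cite{La} proved that the level set flow of a Jordan curve becomes a smooth curve if the initial curve has measure zero, and fattens otherwise. He also solved the Cauchy problem uniquely for rectifiable Jordan curves.

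If $\varphi$ is crystalline and $u_0$ is a polygon, \eqref{eq} is a system of ODEs \cite{GiGu,GGKO}, and embedded admissible polygons shrink to a point \cite{GG}. Grayson's theorem was also proved in \cite{LST} for a particular nonsmooth equation arising from the Ising model, for smooth initial curves with finitely many inflection points.

For a general norm, the natural class of strong solutions is that of $\varphi$-regular flows. For embedded $\varphi$-regular data they exist for a short time \cite{CN} and are unique \cite{BN}. The global weak solutions of \cite{CMP,CMNP} describe boundaries of sets, so they do not apply to curves which cross themselves. For such curves, Mercier, Novaga and Pozzi \cite{MNP} constructed a $\varphi$-regular flow from any $\varphi$-regular datum, on a time interval determined by its curvature bound. They left uniqueness as an open problem.

Our purpose is to settle this problem, to remove the regularity assumption on the datum, and to follow the solution up to its maximal time. Let $\varphi$ be any norm, let $\omega$ be the area of its unit ball, and let $u_0$ be continuous and locally injective, with image of measure zero. We prove the following.
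\begin{itemize}
\item There is a unique maximal solution, on an interval $[0,T)$. It is $\varphi$-regular for $t>0$ and depends continuously on $u_0$ and $\varphi$ (Theorem~\ref{t1}).
\item At each time $t\in(0,T)$, the curve has a loop whose signed area lies, in absolute value, between $\omega(T-t)$ and $2\omega(T-t)$ (Theorem~\ref{t2}).
\item A Jordan curve enclosing area $A_0$ stays embedded and shrinks to a point at time $T=A_0/(2\omega)$ (Theorem~\ref{t3}).
\end{itemize}
To our knowledge the last statement is new for general norms even when $u_0$ is smooth. The measure zero assumption is sharp: continuous dependence fails at every Jordan curve of positive measure (Remark~\ref{sharp}).

As in \cite{MNP}, we approximate by smooth flows, so we need estimates that do not depend on the ellipticity of $\varphi$. The main ones are a length bound (Lemma~\ref{length}) and a curvature bound which holds as long as small arcs turn by at most $\pi$ (Proposition~\ref{curv}). Several of the ideas have precedents. Bounding the curvature through intersections with special solutions goes back to \cite{An2}, and comparing a curve with its own translates to the $\delta$-whisker lemma of \cite{Gr,Oaks}. The interplay of swept area and turning angle appears in \cite{Ne,ST}. Lemma~\ref{length} is an anisotropic counterpart of the length estimate in \cite{La}, with a different proof, by a multi-point maximum principle in the spirit of \cite{Hu}. Trapping a rough curve in an annulus of small area is also as in \cite{La}, and the monotone structure of the equation for graphs comes from \cite{FG}.

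The paper is organized as follows. Section~\ref{s2} contains the definitions. In Section~\ref{s3} we place an immersed curve in a flat annulus, where it is embedded and can be approximated. In Section~\ref{s4} we prove the estimates for smooth flows and deduce existence. Section~\ref{s5} treats uniqueness and stability, and Section~\ref{s6} the maximal time.

\section{Notation and preliminary definitions}\label{s2}

We set $S^1=\R/2\pi\mathbb Z$ and regard closed curves as periodic maps on $\R$. An \emph{arc} is the restriction to an interval. We write $L(v)$ for the length of $v$, $s$ for arc-length, $\tau=(\sin\theta,-\cos\theta)$ for the unit tangent, $\nu=\tau^\perp=(\cos\theta,\sin\theta)$ for the normal, and $\kappa=\theta_s$ for the curvature. We put $p\wedge q=p^\perp\cdot q$.

An \emph{immersed curve} is a continuous, locally injective map $S^1\to\R^2$. The Fr\'echet distance is $\dF(v,w)=\inf_\chi\|v-w\circ\chi\|_\infty$, where $\chi$ ranges over the orientation preserving homeomorphisms of $S^1$. Two immersed curves are at distance zero exactly when they differ by such a $\chi$, and we then say that they \emph{coincide}. For a Lipschitz curve $v$,
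\[
\cA(v;x,y)=\frac12\int_x^y (v(\xi)-v(x))\wedge v'(\xi)\,d\xi
\]
is the signed area bounded by the arc $[x,y]$ and its chord.

\subsection{Anisotropies}

An \emph{anisotropy} is a norm $\varphi$ on $\R^2$. Its \emph{Wulff shape} is $W=\{\varphi\le1\}$, and we set
\[
\omega=|W|,\qquad \|p\|=\varphi^\circ(p^\perp)=\max_{q\in W}p\wedge q .
\]
The positive constants $c,C$ depend only on upper and lower bounds for $\varphi(p)/|p|$. They are therefore uniform along a sequence $\varphi_j\to\varphi$.

Let $P:\R\to\partial W$ be a counterclockwise parametrization with $P\wedge P'=1$. It is $2\omega$-periodic and locally bi-Lipschitz, and $P(z+\omega)=-P(z)$. The faces of $W$ can be written as $\partial\varphi^\circ(\nu(\theta))=P(Z(\theta))$, with compact intervals $Z(\theta)$ such that
\begin{equation}\label{mono}
\max Z(\theta)\le\min Z(\theta')\quad\text{if }\theta<\theta',\qquad Z(\theta+\pi)=Z(\theta)+\omega .
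\end{equation}

We call $\varphi$ \emph{smooth and elliptic} if it is $C^\infty$ away from the origin and $\varphi^2$ is strongly convex. Every norm is a locally uniform limit of such norms. For them we set
\[
N=D\varphi^\circ(\nu),\qquad \varrho(\theta)=D^2\varphi^\circ(\nu)\tau\cdot\tau,\qquad \psi(\theta)=\varphi^\circ(\nu)\varrho(\theta).
\]
Thus $\varrho$ is the radius of curvature of $\partial W$, and $\kg=\varrho\kappa$. The functions $\varrho$ and $\psi$ are positive and $\pi$-periodic, and
\begin{equation}\label{psi}
\int_0^\pi\psi\,d\theta=\omega,\qquad D^2\varphi(N)\tau\cdot\tau=\frac1{\psi}.
\end{equation}
The last identity follows by differentiating $D\varphi(N)=\nu/\varphi^\circ(\nu)$ in $\theta$.

\subsection{$\varphi$-regular curves}

\begin{defi}
For a Lipschitz closed curve $v$ and $\Lambda>0$, let $\cN_\Lambda(v)$ be the set of Lipschitz maps $n:S^1\to W$ such that
\[
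v_x\wedge n=\|v_x\|,\qquad |n_x|\le\Lambda\|v_x\|\qquad\text{a.e.}
\]
These maps are the \emph{Cahn--Hoffman fields} of $v$. A Lipschitz immersed curve is \emph{$\varphi$-regular} if it has such a field for some $\Lambda$.
\end{defi}

The two conditions say that $n\in\partial\varphi^\circ(\nu)$ and that $n$ is Lipschitz in arc-length, so this is the notion used in \cite{MNP}.

\begin{lem}\label{CH}
Let $v$ be a nonconstant Lipschitz closed curve.
\begin{enumerate}[(i)]
\item Each $n\in\cN_\Lambda(v)$ satisfies $n_x=-\kappa_nv_x$ with $\kappa_n$ bounded. The set $\cN_\Lambda(v)$ is convex, and $n\mapsto n\wedge n_x$ is affine on it.
\item There is $c_0>0$ such that, if $n\in\cN_\Lambda(v)$ and $|e-n(x_0)|\le c_0$, then $\tau\wedge e\ge c_0$ a.e.\ within arc-length $c_0/\Lambda$ of $x_0$. In particular $L(v)\ge c/\Lambda$.
\item Let $\varphi_j\to\varphi$, let $v_j\to v$ be equi-Lipschitz, and let $n_j\in\cN_\Lambda(v_j)$ with respect to $\varphi_j$. Then a subsequence of $n_j$ converges uniformly to some $n\in\cN_\Lambda(v)$. Along it, $\|\partial_xv_j\|_j\rightharpoonup\|v_x\|$ and $n_j\wedge\partial_xn_j\rightharpoonup n\wedge n_x$.
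\end{enumerate}
\end{lem}

\begin{proof}
(i) For a.e.\ $x$, the function $y\mapsto v_x(x)\wedge n(y)$ is maximal at $y=x$, so $v_x\wedge n_x=0$. Convexity is clear. Where $v_x\ne0$, the difference of two fields is also parallel to $v_x$. Hence $(n-n')\wedge(n-n')_x=0$ a.e., which gives the affinity.

(ii) This follows from $\tau\wedge n\ge c$ and $|n_s|\le C\Lambda$.

(iii) The $n_j$ are equi-Lipschitz. Along a uniformly convergent subsequence we have $\|\partial_xv_j\|_j=\partial_xv_j\wedge n_j\rightharpoonup v_x\wedge n$. This limit is at least $v_x\wedge q$ for every $q\in W$, so it equals $\|v_x\|$. The remaining claims follow by weak convergence of the derivatives.
\end{proof}

The \emph{anisotropic curvature} $\kg$ is the function $\kappa_n$ which minimizes $\int\kappa_n^2\|v_x\|\,dx$ among all Cahn--Hoffman fields.

\subsection{$\varphi$-regular flows}

\begin{defi}[{\cite{MNP}}]
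A Lipschitz map $u:S^1\times[t_1,t_2]\to\R^2$ is a \emph{$\varphi$-regular flow} if each $u(t)=u(\cdot,t)$ is immersed, and there are $\Lambda$ and fields $n(\cdot,t)\in\cN_\Lambda(u(t))$ such that
\begin{equation}\label{weak}
u_x\wedge u_t=n\wedge n_x\qquad\text{a.e.}
\end{equation}
\end{defi}

Equation \eqref{weak} means $u_t\cdot\nu=\kappa_n\varphi^\circ(\nu)$. If we write $n=P(z)$, its right-hand side is $z_x$.

\begin{defi}
A \emph{solution with datum $u_0$} is a continuous map $u:S^1\times[0,T)\to\R^2$ with $u(0)=u_0$ which, after a change of parameter on $S^1\times(0,T)$, is a $\varphi$-regular flow on every compact subinterval of $(0,T)$. The change of parameter is a continuous family of orientation preserving homeomorphisms of $S^1$.
\end{defi}

\begin{rem}
A $\varphi$-regular flow has $\kappa_n=\kg$ for a.e.\ $t$, so it solves \eqref{eq} literally. Indeed, let $\mathcal L(t)=\int\|u_x\|\,dx$ and let $n'$ be any Cahn--Hoffman field of $u(t)$. Then $\mathcal L(t')\ge-\int u(t')\wedge n'_x\,dx$, with equality at $t'=t$. Hence $\mathcal L$ is Lipschitz, and for a.e.\ $t$ we have $\mathcal L'(t)=-\int\kappa_n\kappa_{n'}\|u_x\|\,dx$ for all $n'$. Comparing with $n'=n$ and using the Cauchy--Schwarz inequality gives the claim.
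\end{rem}

\section{Approximation of immersed curves}\label{s3}

\begin{defi}
An immersed curve is \emph{admissible} if its image has Lebesgue measure zero. A sequence $(\varphi_j,u_{0,j})$ of anisotropies and admissible curves \emph{approximates} $(\varphi,u_0)$ if $\varphi_j\to\varphi$ locally uniformly, $u_{0,j}\to u_0$ uniformly, and all $u_{0,j}$ are injective on intervals of some fixed length. The sequence is \emph{smooth} if the $\varphi_j$ are smooth and elliptic and the $u_{0,j}$ are smooth immersions.
\end{defi}

The injectivity condition rules out small loops, which could collapse in an arbitrarily short time.

\begin{defi}
A \emph{collar} of an immersed curve $v$ is an open annulus $\Sigma$ with a local homeomorphism $\Pi:\Sigma\to\R^2$ such that $v$ lifts to an essential simple closed curve in $\Sigma$, the \emph{core}. We give $\Sigma$ the flat metric pulled back by $\Pi$. The collar has \emph{depth} $d$ if the closed $d$-neighborhood of the core is compact.
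\end{defi}

A ball of $\Sigma$ with compact closure is mapped by $\Pi$ isometrically onto a disc. By the Schoenflies theorem, we may identify $\Sigma$ with $S^1\times(-1,1)$ so that the core is $x\mapsto(x,0)$.

\begin{lem}\label{collar}
Every immersed curve $v$ has a collar. If $\cN_\Lambda(v)\neq\emptyset$, it has one of depth $c/\Lambda$.
\end{lem}

\begin{proof}
Choose $r,\delta>0$ such that $|v(x)-v(y)|>0$ whenever $0<|x-y|\le2r$, and $|v(x)-v(y)|>2\delta$ whenever $r\le|x-y|\le2r$. On the set $\{(x,p)\in S^1\times\R^2:|p-v(x)|<\delta\}$, identify $(x,p)$ with $(y,p)$ if $\operatorname{dist}(x,y)<r$. By the choice of $\delta$, this is a closed equivalence relation. The quotient is an oriented surface with charts $(x,p)\mapsto p$, and $x\mapsto(x,v(x))$ is a simple closed curve in it. Such a curve has an annular neighborhood \cite{Ep}.

Now let $n\in\cN_\Lambda(v)$ and parametrize $v$ by arc-length. Let $\gamma$ and $e$ be mollifications of $v$ and $n$ at a scale $\eps\ll1/\Lambda$, and set
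\begin{equation}\label{chart}
F(\xi,r)=\gamma(\xi)+r\,e(\xi),\qquad \xi\in\R/L(v)\mathbb Z,\quad |r|<c/\Lambda .
\end{equation}
By Lemma~\ref{CH}(ii), $J=F_\xi\wedge F_r\ge c$, while $|DF|\le C$. Thus $F$ is bi-Lipschitz on balls of radius $c/\Lambda$, and $v(s)=F(\xi(s),r(s))$ with $|\xi(s)-s|+|r(s)|\le C\eps$. Since $\xi'=\tau\wedge e/J\ge c$, the lift is a graph over the $\xi$-circle. So $F$ defines the required collar.
\end{proof}

If $(\varphi_j,u_{0,j})$ approximates $(\varphi,u_0)$, then for large $j$ the curves $u_{0,j}$ lift to embeddings in a collar of $u_0$, and these converge to the core. Conversely, a simple closed curve in a surface is a uniform limit of smooth embeddings. Projecting these, we see that smooth approximating sequences always exist.

\section{Existence of $\varphi$-regular flows}\label{s4}

\subsection{Smooth and elliptic anisotropies}

In this subsection $\varphi$ is smooth and elliptic. A \emph{smooth flow} is a smooth family of immersions solving $u_t=\psi(\theta)\kappa\nu=\psi(\theta)u_{ss}$. We use the following known facts.
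\begin{enumerate}[(a)]
\item Every smooth immersion generates a smooth flow, and the curvature is unbounded near the maximal time if that is finite (\cite{An1}, \cite[Section 4.1]{MNP}).
\item An embedded curve with positive curvature keeps these properties, and its flow exists until the enclosed area, which decreases at rate $2\omega$, vanishes \cite{Ga,CZ}.
\item We have $\theta_t=(\psi\theta_s)_s$ and $\frac d{dt}\int\|u_x\|\,dx=-\int\kg^2\varphi^\circ(\nu)\,ds$. Hence both $L(u(t))$ and $\int_0^t\cE$ are at most $CL(u(0))$, where $\cE(t)=\int\kg^2\,ds$.
\item For two flows $u,v$, possibly equal, the time derivative of $|u(x,t)-v(y,t)|$ is nonnegative at a positive local minimum in $(x,y)$. Indeed the tangents are parallel there and $\psi$ is $\pi$-periodic. Also, convex hulls decrease, and $\sqrt{R^2-2t}\,\partial W$ is a flow.
\end{enumerate}
As usual, we differentiate a maximum over a compact set of parameters at a.e.\ time by differentiating at a maximum point.

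\begin{lem}\label{length}
Let $u$ be a smooth flow on $[0,t_0]$. If $v$ is a closed curve with $\varphi(u(x,0)-v(x))\le\sqrt{t_0}$ for all $x$, then $L(u(t_0))\le CL(v)$.
\end{lem}

\begin{proof}
For even $m\ge0$ and $x_1\le\dots\le x_m\le x_1+2\pi$, let $S=\sum_i(-1)^iu(x_i,t)$. For $t<t_0$ define
\[
M(t)=\max\big\{\varphi(S)^2-2m^2(t_0-t)\big\},
\]
the maximum being over $m$ and the $x_i$. Locally in $t$, only finitely many $m$ matter. Consider a maximum point with $m>0$. Then $S\ne0$, and the $x_i$ are distinct in $S^1$, since deleting two equal neighbors would increase the value.

The first variation shows that every $\tau(x_i)$ is orthogonal to $D\varphi(S)$. So all these tangents equal $\pm\tau$ for a single $\tau$, the values $\psi(\theta(x_i))$ equal a single $\psi$, and $S=\pm\varphi(S)N$. Move each $x_i$ with unit speed, in the direction for which $(-1)^iu(x_i)$ has velocity $\tau$. The second variation gives
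\[
D\varphi(S)\cdot\sum_i(-1)^iu_{ss}(x_i)+m^2D^2\varphi(S)\tau\cdot\tau\le0 .
\]
Multiplying by $\psi$ and using \eqref{psi}, we get $\partial_t\varphi(S)\le-m^2/\varphi(S)$. Hence $M$ is nonincreasing.

At $t=0$ we have $\varphi(S)\le CL(v)+m\sqrt{t_0}$, so $M(0)\le CL(v)^2$. Letting $t\to t_0$, we find $\varphi(S)\le CL(v)$ at time $t_0$ for all $m$ and $x_i$. This bounds the total variation of both coordinates of $u(t_0)$.
\end{proof}

To recover the initial datum we shall use a truncated length. For a continuous closed curve $v$ and $\eps>0$, let
\[
V_\eps(v)=\sup\sum_{i=1}^m\big(|v(x_{i+1})-v(x_i)|-\eps\big),
\]
where $m\ge0$ and $x_1\le\dots\le x_{m+1}=x_1+2\pi$. Clearly
\begin{equation}\label{Veps}
V_{\eps+2\eta}(v)\le V_\eps(w)\qquad\text{if }\|v-w\|_\infty\le\eta .
\end{equation}
Taking for $w$ a polygon shows that $V_\eps(v)$ is finite. It is convex in $\eps$, hence continuous in $\eps$.

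\begin{lem}\label{var}
Along a smooth flow, $V_\eps(u(t))$ is nonincreasing.
\end{lem}

\begin{proof}
At a maximizing configuration with $m>0$, consecutive points $u(x_i)$ are distinct. Let $p_i$ be the gradient of the sum with respect to $u(x_i)$. The sum is convex in $u(x_i)$, so $p_i\cdot u$ has a local maximum at $x_i$. Hence $p_i\cdot u_t(x_i)=\psi\,p_i\cdot u_{ss}(x_i)\le0$.
\end{proof}

The next lemma is a generic form of the intersection principle of \cite{An2}.

\begin{lem}\label{trace}
Let $u,v$ be smooth flows on $[t_1,t_2]$. For a.e.\ $h\in\R^2$, every solution of $v(y,t_2)=u(x,t_2)+h$ is the endpoint of a smooth path $(x(t),y(t))$, $t\in[t_1,t_2]$, along which $v(y(t),t)=u(x(t),t)+h$ and the two tangents are never parallel. Paths with different endpoints never meet.
\end{lem}

\begin{proof}
By Sard's theorem we may assume that $h$ is a regular value of $(x,y,t)\mapsto v(y,t)-u(x,t)$ and of its restrictions to $t=t_1$ and $t=t_2$. The implicit function theorem continues a solution backwards, uniquely, unless it accumulates at a tangency at some time $t_*\in(t_1,t_2)$.

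Near such a tangency, write $u+h$ and $v$ as graphs over the common tangent line, and let $f(X,t)$ be the difference of the two functions. At the tangency $f=f_X=0$, and $f_t\ne0$ because $h$ is a regular value. Moreover $f_t=\psi f_{XX}$ there. So the zero set of $f$ is locally a curve
\[
t=t_*-\frac{(X-X_*)^2}{2\psi}+o\big((X-X_*)^2\big).
\]
It has no points with $t>t_*$, which is a contradiction.
\end{proof}

We say that a smooth curve satisfies $(G_\delta)$ if $\theta$ has oscillation at most $\pi$ on every arc of diameter less than $\delta$. On a full period, the oscillation of $\theta$ always exceeds $\pi$.

\begin{lem}\label{loop}
Let $u$ be a smooth flow on $[t_1,t_2]$ of length at most $L$, and suppose that $u(t_2)$ violates $(G_\delta)$. Then there are $h$ with $0<|h|<\delta$ and continuous functions $x(t)<y(t)<x(t)+2\pi$ such that
\[
u(y(t),t)-u(x(t),t)=h,\qquad \pi<|\theta(y(t),t)-\theta(x(t),t)|<2\pi ,
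\]
and the arc $[x(t_2),y(t_2)]$ of $u(t_2)$ has diameter less than $\delta$. Moreover,
\begin{equation}\label{action}
\omega(t_2-t_1)-L\delta\le|\cA(u(t_1);x(t_1),y(t_1))|\le2\omega(t_2-t_1)+L\delta .
\end{equation}
\end{lem}

\begin{proof}
At time $t_2$ there is an arc $[x,y]$, shorter than a period and of diameter less than $\delta$, with $\pi<|\theta(y)-\theta(x)|<2\pi$. These conditions are open, and $(x,y)\mapsto u(y)-u(x)$ is a local diffeomorphism there. So we may assume that $h=u(y)-u(x)$ is nonzero and that Lemma~\ref{trace} applies to it, with $v=u$. Along the path, $y-x$ avoids $0$ and $2\pi$, and the difference of the angles avoids $\pi\mathbb Z$.

The signed area of a moving closed curve $\gamma$ has derivative $\oint\gamma_t\wedge d\gamma$. Applying this to the arc closed by its chord gives
\[
\frac d{dt}\Big(\cA(u(t);x(t),y(t))+u(x(t),t)\wedge h\Big)=-\int_{\theta(x(t),t)}^{\theta(y(t),t)}\psi\,d\theta .
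\]
By \eqref{psi}, the right-hand side has constant sign and modulus between $\omega$ and $2\omega$. At time $t_2$ we have $|\cA|\le L\delta/2$. The point $u(x(t),t)$ stays in the convex hull of $u(t_1)$, whose diameter is at most $L/2$. This proves \eqref{action}.
\end{proof}

We now show that $(G_\delta)$ controls the curvature. The barriers are convex curves adapted to the solution.

\begin{lem}\label{barrier}
Let $u$ be a smooth flow on $[0,t_0]$, and let $x_0\in(a,b)$. Let $K$ be a centrally symmetric smooth convex body of diameter $D$, with curvature $\kappa_K(\theta)>0$ and $|K|>4\omega t_0$. Assume that:
\begin{enumerate}[(i)]
\item $\theta(\cdot,0)$ has oscillation less than $\pi$ on $[a,b]$;
\item $|\kappa(x,0)|<\kappa_K(\theta(x,0))$ for all $x\in[a,b]$;
\item $u(a,t)$ and $u(b,t)$ are at distance more than $D$ from $u(x_0,t_0)$ for all $t\in[0,t_0]$.
\end{enumerate}
Then $\psi|\kappa|\le\sqrt2\,D/t_0$ at $(x_0,t_0)$.
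\end{lem}

\begin{proof}
By (b), the flow $K(t)$ of $K$ exists on $[0,2t_0]$. We first bound its speed $V(\theta,t)=\psi\kappa_{K(t)}$ by the Harnack inequality of \cite{And}, whose proof we recall. We have $V_t=V^2(V_{\theta\theta}+V)/\psi$, so $Q=V_t/V$ satisfies
\[
Q_t=\frac{V^2}{\psi}Q_{\theta\theta}+\frac{2VV_\theta}{\psi}Q_\theta+2Q^2 .
\]
Hence $Q\ge-1/(2t)$, that is, $\sqrt t\,V$ is nondecreasing. The support function of $K(t)$ decreases at rate $V$, and by at most $D$ on $[t_0,2t_0]$. Therefore $V(\theta,t_0)\le\sqrt2\,D/t_0$.

Suppose that the conclusion fails. Translate $K$ so that $\partial K(t_0)$ is tangent to $u(t_0)$ at $u(x_0,t_0)$ and bends to the same side. As $u(t_0)$ is more curved, $u(x,t_0)$ lies in the interior of $K(t_0)$ for $x\ne x_0$ close to $x_0$. After a further small generic translation, $u(t_0)$ leaves $K(t_0)$ at some $p<x_0$ and enters it at some $q>x_0$. By (iii), $u(a,t)$ and $u(b,t)$ never belong to $K(t)$.

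Follow the two crossings backwards by Lemma~\ref{trace}. They remain transversal and inside $(a,b)$. They also remain in the same order, since $\partial K(t)$ is embedded. So some subarc of $u(0)|_{[a,b]}$ has its endpoints on $\partial K$ and otherwise lies outside $K$.

By (i), this subarc is a graph $Y=U(X)$ in suitable Cartesian coordinates. Write $K=\{f_-(X)\le Y\le f_+(X)\}$. Up to symmetry, $U<f_-$ in the interior of the interval and $U=f_-$ at its ends. At a minimum point of $U-f_-$ we have $U'=f_-'$ and $U''\ge f_-''>0$. This contradicts (ii).
\end{proof}

\begin{lem}\label{energy}
Let $u$ be a smooth flow with $\cE(0)\le E$. Assume that $\theta(\cdot,0)$ has oscillation less than $\pi$ on every arc of diameter less than $\delta$. Then
\[
|\kg(\cdot,t)|\le C\big(E+t^{-1/2}\big)\qquad\text{as long as }\ tE+\sqrt t\le c\delta .
\]
\end{lem}

\begin{proof}
Given $x_0$, let $a<x_0<b$ be the nearest parameters at which $|u(\cdot,0)-u(x_0,0)|=\delta/3$. The oscillation of $\theta(\cdot,0)$ on $[a,b]$ is less than $\pi$. Fix $t_0>0$ and put $E'=E+t_0^{-1/2}$.

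\smallskip\noindent\emph{Step 1: construction of the barrier.}
Let $\lambda(\theta)$ be the maximum of $|\kg(x,0)|$ over those $x\in[a,b]$ with $\theta(x,0)\equiv\theta$ modulo $\pi$, and let $\lambda(\theta)=0$ if there are none. This function is upper semicontinuous, and the area formula gives
\[
\int_0^\pi\lambda\varrho\,d\theta\le\int_{[a,b]}|\kg|\,\varrho\,|\kappa|\,ds\le E .
\]
Since $\int_0^\pi\varrho\le C$, there is a smooth $\pi$-periodic function $m>\max\{\lambda,E'\}$ with $\int_0^\pi m\varrho\le CE'$.

Let $K_0$ be the symmetric convex body with radius of curvature $\varrho/m$. Its diameter is at most $C/E'$. By the Cauchy--Schwarz inequality, its width in a unit direction $e$ is
\[
\int_0^\pi|e\cdot\tau|\frac{\varrho}{m}\,d\theta\ \ge\ \Big(\int_0^\pi|e\cdot\tau|\varrho\,d\theta\Big)^2\Big/\int_0^\pi m\varrho\,d\theta\ \ge\ \frac c{E'},
\]
because the squared integral is a width of $W$. So $K_0$ contains a disc of radius $c/E'$.

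Some interval of directions modulo $\pi$ is not attained on $[a,b]$. Add to $\varrho/m$ a smooth nonnegative $\pi$-periodic function, supported in a small such interval and with integral $\ell$ over a period. The resulting body $K$ contains a translate of $K_0$, and it satisfies condition (ii) of Lemma~\ref{barrier}. Its diameter $D$ lies between $\ell/2$ and $\ell+C/E'$, so $|K|\ge c\ell/E'$. Choosing $\ell=C_1t_0E'$ with $C_1$ large, we obtain
\[
|K|>4\omega t_0,\qquad D\le Ct_0E'=C(t_0E+\sqrt{t_0}).
\]

\noindent\emph{Step 2: continuity argument.}
Assume that $t_0E+\sqrt{t_0}\le c\delta$, so that $D<\delta/6$. Assume also that $\|u(t)-u(0)\|_\infty\le\delta/12$ for $t\le t_0$. Then Lemma~\ref{barrier} applies and gives $|\kg(x_0,t_0)|\le CE'$. The same holds for every $x_0$ and at all earlier times. Integrating the speed, we get $\|u(t_0)-u(0)\|_\infty\le C(t_0E+\sqrt{t_0})$, which is less than $\delta/12$ if $c$ is small. So the second assumption persists as long as the first one holds.
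\end{proof}

\begin{prop}\label{curv}
Let $u$ be a smooth flow on $[t_0-\sigma,t_0]$, of length at most $L$, which satisfies $(G_\delta)$ at all times. Then
\[
|\kg(\cdot,t_0)|\le C\,e^{CL/\delta}\Big(\frac\delta\sigma+\frac1\delta\Big).
\]
\end{prop}

\begin{proof}
For $t>t_0-\sigma$, the inequality in $(G_\delta)$ is strict. Indeed, by (c), the function $\theta(y,t)-\theta(x,t)$ solves a linear parabolic equation in $(x,y)$. If it were equal to $\pm\pi$ on an arc of diameter less than $\delta$, the strong maximum principle would give the same value on all subarcs, which is absurd.

Let $c_1$ be small. We may assume $\sigma\le c_1^2\delta^2$. Since $\int\cE\,dt\le CL$, there is $r\in[\sigma e^{-CL/\delta},\sigma)$ with $\cE(t_0-r)\le c_1\delta/r$. Lemma~\ref{energy}, started at time $t_0-r$, now gives $|\kg(\cdot,t_0)|\le C\delta/r$.
\end{proof}

\begin{lem}\label{incollar}
Let $\Sigma$ be a collar of depth $d$, and let $T_0=cd^2$ with $c$ small. Consider smooth flows whose initial curves are lifted to the $d/4$-neighborhood of the core. The following holds up to time $T_0$.
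\begin{enumerate}[(i)]
\item Each flow lifts to $\Sigma$, and stays within distance $C\sqrt t\le d/4$ of its initial curve.
\item The distance between two lifted flows, truncated at $d/4$, is nondecreasing.
\item If $\delta<d/4$, the arcs given by Lemma~\ref{loop}, closed by their chords, lift to contractible loops in $\Sigma$.
\item If the initial lift is embedded and essential, the flow exists on $[0,T_0]$ and its lift stays embedded. Two disjoint such flows bound an annulus of constant area.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (i) follows by comparison with Wulff shapes shrinking inside flat discs of $\Sigma$. Claim (ii) and the preservation of embeddedness follow from (d). In (iii), the loop at time $t_2$ lies in a flat disc, and the earlier loops are homotopic to it.

For the existence claim in (iv), by (a) and Proposition~\ref{curv} it suffices to find $\delta>0$ such that $(G_\delta)$ holds as long as the flow exists and $t\le T_0$. Suppose there is none. Lemma~\ref{loop} with $t_1=0$ then gives parameters $x<y<x+2\pi$ whose images on the initial curve are arbitrarily close in $\Sigma$. So $y-x$ is close to $0$ or to $2\pi$. The first case contradicts $|\theta(y)-\theta(x)|>\pi$. The second contradicts (iii), because the curve is essential.

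Finally, the two boundary curves of a flat annulus have the same rotation number, by the Gauss--Bonnet theorem. So they give the same value of $\oint\psi\,d\theta$, and the area between them is constant.
\end{proof}

\subsection{General anisotropies}

From now on $\varphi$ is arbitrary. Let $\varphi_j\to\varphi$ be smooth and elliptic, and let $u_j$ be smooth flows for $\varphi_j$, contained in a bounded set. We call $(u_j)$ \emph{uniformly regular} on an interval $I$ if, on each compact subinterval, the flows exist for large $j$ and have uniformly bounded length and anisotropic curvature.

\begin{lem}\label{compact}
Let $(u_j)$ be uniformly regular on $I$. After reparametrization, a subsequence is locally equi-Lipschitz and converges locally uniformly to a map $u$ which is a $\varphi$-regular flow on compact subintervals of $I$. On each such subinterval there are $r,\alpha>0$ with the following property: on every parameter interval of length $r$, some linear function of $u_j(\cdot,t)$ of norm one has derivative at least $\alpha$.
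\end{lem}

\begin{proof}
As in \cite{MNP}, parametrize so that $\partial_tu_j=\kappa_{\varphi_j}N_j$. Then $g_j=\|\partial_xu_j\|_j$ satisfies $\partial_tg_j=-\kappa_{\varphi_j}^2g_j$. Choose $g_j$ constant in $x$ at one fixed time. On a compact subinterval, $g_j$ is then bounded from above and below, and $N_j(\cdot,t)\in\cN_\Lambda(u_j(t))$ for a fixed $\Lambda$. The Arzel\`a--Ascoli theorem and Lemma~\ref{CH} give the limit $u$ and the last claim. They also show that each $u(t)$ is immersed and that $\cN_\Lambda(u(t))\ne\emptyset$.

It remains to prove \eqref{weak}. The functions $f_j=\partial_xu_j\wedge\partial_tu_j=N_j\wedge\partial_xN_j$ are bounded. Being Jacobians, they converge weakly to $f=u_x\wedge u_t$. By Lemma~\ref{CH}, for each $t$ the set
\[
D_t=\{n\wedge n_x: n\in\cN_\Lambda(u(t))\}\subset L^2(S^1)
\]
is convex and weakly compact, and it contains all weak limit points of $f_j(\cdot,t)$. For $g$ in a countable dense subset of $L^2(S^1)$, Fatou's lemma gives, for a.e.\ $t$,
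\[
\langle f(\cdot,t),g\rangle\le\limsup_j\,\langle f_j(\cdot,t),g\rangle\le\sup_{f'\in D_t}\langle f',g\rangle .
\]
Hence $f(\cdot,t)\in D_t$ for a.e.\ $t$.
\end{proof}

\begin{prop}\label{exist}
Let $u_0$ be admissible, with a collar $\Sigma$ of depth $d$, and let $T_0=cd^2$. For every smooth approximating sequence, the flows $u_j$ starting from $u_{0,j}$ are uniformly regular on $(0,T_0]$. Every limit given by Lemma~\ref{compact} is, after reparametrization, a solution with datum $u_0$.
\end{prop}

\begin{proof}
For large $j$ the flows exist on $[0,T_0]$, by Lemma~\ref{incollar}.

\smallskip\noindent\emph{Step 1: uniform estimates.}
Fix $t_1>0$. Lemma~\ref{length}, applied with a polygon $v$ close to $u_0$, gives $L(u_j(t))\le L$ for $t\ge t_1$ and large $j$.

Let $\eta>0$. Since the core has zero area, we can choose smooth embedded essential curves $\Gamma^\pm$ near the core, one on each side, with area at most $\eta$ between them. Let them flow with respect to $\varphi_j$, and let $B_j(t)$ be the annulus between them. By Lemma~\ref{incollar}, $|B_j(t)|\le\eta$. Moreover, for large $j$ the lift of $u_j(t)$ lies in $B_j(t)$, at distance at least some $\delta_0=\delta_0(\eta)\in(0,d/4)$ from its boundary.

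Let $\delta<\min\{\delta_0,1\}$, and suppose that $u_j(t_2)$ violates $(G_\delta)$ for some $t_2\in[2t_1,T_0]$. Take the loop given by Lemma~\ref{loop} at time $t_1$. It lifts to a loop in $B_j(t_1)$ which is contractible in $\Sigma$, hence in $B_j(t_1)$. So its winding number $w$ in the plane vanishes outside $\Pi(B_j(t_1))$. The loop has length at most $L+1$, so the isoperimetric inequality gives $\|w\|_{L^2}\le L+1$. By \eqref{action},
\[
ct_1-L\delta\le\Big|\int_{\R^2}w\Big|\le\sqrt\eta\,(L+1).
\]
This is false if we choose first $\eta$ and then $\delta$ small. Thus $(G_\delta)$ holds on $[2t_1,T_0]$ for large $j$, and Proposition~\ref{curv} bounds the curvature on $[3t_1,T_0]$.

\smallskip\noindent\emph{Step 2: the initial datum.}
Let $u$ be a limit. It lifts to the $C\sqrt t$-neighborhood of the core. Let $\xi(x,t)\in\R$ be the first coordinate of the lift in $\Sigma=S^1\times(-1,1)$. Then $\xi(x+2\pi,t)=\xi(x,t)+2\pi$, and
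\[
\eta(t)=\|u(t)-u_0\circ\xi(\cdot,t)\|_\infty\to0\qquad\text{as }t\to0 .
\]
By Lemma~\ref{var} and \eqref{Veps}, we have $V_\eps(u(t))\le V_\eps(u_0)$ for all $\eps>0$.

We claim that $\sup_{x<y}(\xi(x,t)-\xi(y,t))\to0$. Fix $b>0$ so small that $\mu=\min_\zeta|u_0(\zeta)-u_0(\zeta-b)|$ is positive. If the supremum exceeds $b$, there are $x<y<x+2\pi$ with $\xi(y,t)=\xi(x,t)-b$. Given a polygon inscribed in $u_0$, insert the vertex with parameter $\xi(x,t)$, and then a round trip from it to $\xi(y,t)$. This adds three vertices and produces a polygon inscribed in $u_0\circ\xi$. With $\eps=\mu/3$ we get
\[
V_\eps(u_0)+2\mu-3\eps\le V_\eps(u_0\circ\xi)\le V_{\eps-2\eta(t)}(u_0).
\]
This is impossible for small $t$, and the claim follows.

Now set
\[
\chi(x,t)=\frac1{1+t}\Big(\max_{y\le x}\xi(y,t)+t\,\big(x+\xi(0,t)\big)\Big).
\]
This is a continuous family of homeomorphisms of $S^1$, and $\chi-\xi\to0$ uniformly as $t\to0$. In the parameter $\chi$, the curves $u(t)$ converge uniformly to $u_0$.
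\end{proof}

\begin{rem}\label{restart}
Suppose that $(u_j)$ is uniformly regular on $(0,t]$, and that $\dF(u_j(t),v)\to0$ for a curve $v$ with $\cN_\Lambda(v)\ne\emptyset$. By Lemma~\ref{compact}, every subsequence of $u_j(t)$ has a further subsequence which, after reparametrization, approximates $v$. So, by Lemma~\ref{collar} and Proposition~\ref{exist}, $(u_j)$ is uniformly regular on $(0,t+c/\Lambda^2]$.
\end{rem}

\section{Uniqueness of $\varphi$-regular flows}\label{s5}

\subsection{$\varphi$-regular initial curves}

Two close $\varphi$-regular curves need not be Lipschitz graphs in a common direction. When $W$ is a square, an ascending and a descending staircase give an example. We exclude this along the flow by a maximum principle.

\begin{lem}\label{maxp}
Let $u$ be a $\varphi$-regular flow on $[t_1,t_2]$, let $Y$ be a nonzero linear function of $u$, and let $a\in\R$. Then every bounded component of $\{Y>a\}\subset\R\times[t_1,t_2]$ meets $\{t=t_1\}$.
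\end{lem}

\begin{proof}
We may choose coordinates so that $u=(X,Y)$. Suppose that a bounded component $\Omega$ does not meet $\{t=t_1\}$, and let $\Omega_t$ be its time slices. Raising $a$ and passing to a component which contains a maximum point, we may assume that $Y-a\le\eta$ on $\Omega$, with $\eta\ll1/\Lambda$.

Let $(x,t)\in\Omega$ and $n=(n_1,n_2)\in\cN_\Lambda(u(t))$. We claim that $|n_2(x)|\ge c_0$. Otherwise Lemma~\ref{CH}(ii) applies with a horizontal $e$. Then $Y$ increases by $c/\Lambda$ along an arc starting at $x$, and this arc stays in $\Omega_t$, which is impossible.

By the convexity of $\cN_\Lambda(u(t))$, the sign of $n_2(x)$ does not depend on $n$. By Lemma~\ref{CH}(iii), it is then locally constant in $(x,t)$, hence constant on $\Omega$. Reversing the orientation of the curves if necessary, we may assume $n_2\ge c_0$ on $\Omega$.

Fix $z_0\in Z(\pi/2)$, so that $P(z_0)$ is a highest point of $W$. On $\Omega$ write $n=P(z)$ with $|z-z_0|<\omega$. Since $Y_x=-|u_x|\cos\theta$, \eqref{mono} gives $(z-z_0)Y_x\ge0$. The function $f=(Y-a)\mathbf 1_\Omega$ is Lipschitz. By \eqref{weak}, $Q(t)=\int f^2X_x\,dx$ satisfies
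\[
Q'(t)=2\int_{\Omega_t}f\,(X_xY_t-Y_xX_t)\,dx=2\int_{\Omega_t}fz_x\,dx=-2\int_{\Omega_t}(z-z_0)Y_x\,dx\le0 .
\]
As $Q(t_1)=0$, we get $Q\le0$. On the other hand, $n_2X_x=\|u_x\|+n_1Y_x$. Hence
\[
Q(t)=\int_{\Omega_t}f^2\,\frac{\|u_x\|}{n_2}\,dx-\frac13\int_{\Omega_t}f^3\Big(\frac{n_1}{n_2}\Big)_xdx\ \ge\ (c-C\Lambda\eta)\int_{\Omega_t}f^2\|u_x\|\,dx .
\]
This is positive when $\Omega_t\ne\emptyset$, a contradiction.
\end{proof}

\begin{prop}\label{unique}
Two solutions with the same $\varphi$-regular datum $u_0$ coincide for small times.
\end{prop}

\begin{proof}
Parametrize $u_0$ by arc-length, and let $n_0\in\cN_\Lambda(u_0)$ and $\rho=c_0/\Lambda$.

\smallskip\noindent\emph{Step 1: a common transversal direction.}
Let $u$ be one of the solutions, let $|e-n_0(x_0)|\le c_0$, and put $Y=u\wedge e$. Then $Y_x(\cdot,0)\ge c_0$ on $I=[x_0-\rho,x_0+\rho]$. Let $I'$ be the middle half of $I$. By continuity there is $t_0>0$, independent of $x_0$ and $e$, such that the values of $Y$ on $I'\times[0,t_0]$ lie strictly above those on the left side of $I\times[0,t_0]$, and strictly below those on its right side.

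We claim that $Y(\cdot,t)$ is nondecreasing on $I'$ for $t\le t_0$. Suppose that $Y(x_1,t)>a>Y(x_2,t)$ with $x_1<x_2$ in $I'$. In the rectangle $I\times[0,t]$, consider the component of $\{Y>a\}$ containing $(x_1,t)$ and the component of $\{Y<a\}$ containing $(x_2,t)$. Both reach the parabolic boundary. If one did not, a slight change of level would give a component whose closure avoids that boundary. This would contradict Lemma~\ref{maxp}, whose conclusion is invariant under reparametrization. But along the parabolic boundary, $\{Y>a\}$ lies to the right of $\{Y<a\}$. So the two components cross, which is absurd.

Varying $e$, we conclude that on $I'\times(0,t_0]$ both solutions satisfy $\tau\wedge e\ge c_0/2$ whenever $|e-n_0(x_0)|\le c_0/2$.

\smallskip\noindent\emph{Step 2: contraction in $L^1$.}
Use the collar \eqref{chart} of $u_0$. By Step 1, if $\eps$ and $t_0$ are small, the two solutions lift to graphs $r=h^i(\xi,t)$, $i=1,2$. The functions $h^i$ are locally Lipschitz for $t>0$ and continuous up to $t=0$, where they agree.

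Choose the normal angles $\theta^i(\xi,t)$ within $\pi/2$ of a continuous angle function of $e(\xi)$. Write the Cahn--Hoffman fields as $P(z^i)$, with $z^i\in Z(\theta^i)$ a.e. By \eqref{mono}, $z^i$ locally takes values in an interval of length $\omega$. So $z^i$ is Lipschitz in $\xi$, and $z^1-z^2$ is periodic. After the change of variable $x\mapsto\xi$, equation \eqref{weak} reads
\[
\partial_tH^i=\partial_\xi z^i,\qquad\text{where }\ H^i=\int_0^{h^i}J(\xi,r)\,dr .
\]
Therefore, for a.e.\ $t$,
\begin{equation}\label{L1}
\frac d{dt}\int(H^1-H^2)_+\,d\xi=\int_{\{h^1>h^2\}}\partial_\xi(z^1-z^2)\,d\xi .
\end{equation}
If $\{h^1>h^2\}$ is the whole circle, the right-hand side is zero. Otherwise, let $(p,q)$ be a component of this set. Near their common point at $\xi=q$, the curves are Cartesian Lipschitz graphs $U^1,U^2$ in the direction $e(q)$, with $U^1>U^2$ on the left of that point. So $(U^1)'<(U^2)'$ on sets of positive measure arbitrarily close to it. There the first curve has the smaller angle, and hence, by \eqref{mono}, a value of $z$ no larger than that of the second. By continuity, $z^1(q)\le z^2(q)$. In the same way $z^1(p)\ge z^2(p)$.

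Thus \eqref{L1} is nonpositive, and $h^1\le h^2$. By symmetry, $h^1=h^2$.
\end{proof}

\begin{lem}\label{cont}
Let $u_0$ be admissible, and assume that any two solutions with datum $u_0$ coincide for small times. Let $u$ be such a solution, on $[0,T)$. Then any other one coincides with $u$ as long as both exist. Moreover, the flows $u_j$ of any smooth approximating sequence are uniformly regular on $(0,T)$, and $\dF(u_j(t),u(t))\to0$ locally uniformly in $(0,T)$.
\end{lem}

\begin{proof}
The first claim follows from Proposition~\ref{unique} and continuity in time. Let $(0,t_*)$ be the largest subinterval of $(0,T)$ of this form on which $(u_j)$ is uniformly regular. By Proposition~\ref{exist}, $t_*>0$, and every subsequential limit is a solution with datum $u_0$. So the whole sequence converges to $u$ on $(0,t_*)$. If $t_*<T$, then $\cN_\Lambda(u(t))\ne\emptyset$ for a fixed $\Lambda$ and all $t$ near $t_*$. Remark~\ref{restart} then contradicts the maximality of $t_*$.
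\end{proof}

\subsection{General initial curves}

\begin{theo}\label{t1}
Let $\varphi$ be any anisotropy, and let $u_0$ be an immersed curve whose image has measure zero.
\begin{enumerate}[(i)]
\item There is a solution $u$ with datum $u_0$, on an interval $[0,T)$ with $0<T<\infty$, such that every solution with datum $u_0$ coincides with a restriction of $u$.
\item Let $(\varphi_j,u_{0,j})$ approximate $(\varphi,u_0)$, and let $u_j$ be the corresponding maximal solutions, on $[0,T_j)$. Then $\liminf T_j\ge T$, and $\dF(u_j(t),u(t))\to0$ locally uniformly in $(0,T)$.
\end{enumerate}
\end{theo}

\begin{proof}
Fix a collar $\Sigma$ of $u_0$, of depth $d$, and let $T_0=cd^2$.

\smallskip\noindent\emph{Step 1: trapping.}
Let $v$ be any solution with datum $u_0$, and let $t\in(0,T_0)$ be a time at which it exists. Fix smooth elliptic norms $\varphi_j\to\varphi$ and $\eta>0$, and define the annuli $B_j$ as in the proof of Proposition~\ref{exist}. We claim that, for large $j$, $v(t)$ has a lift in $B_j(t)$ which is homotopic to the core and stays in a fixed compact subset of $\Sigma$.

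By continuity and Lemma~\ref{incollar}(i), there are $t_1\in(0,t)$ and $\delta>0$ such that $v(t_1)$ has a lift close to the core and at distance at least $2\delta$ from $\partial B_j(t_1)$, for all $j$. The curve $v(t_1)$ is $\varphi$-regular. So, by Proposition~\ref{unique} and Lemma~\ref{cont}, $v$ is the limit after time $t_1$ of smooth flows $v_j$ for $\varphi_j$ with $v_j(t_1)\to v(t_1)$. By Lemma~\ref{incollar}(ii), their lifts stay in $B_j$, at distance at least $\delta$ from the boundary. Since $\dF(v_j(t),v(t))\to0$, the claim follows.

\smallskip\noindent\emph{Step 2: uniqueness for $t<T_0$.}
Let $v,v'$ be two solutions. A curve has only finitely many lifts in a compact subset of $\Sigma$. So, by Step 1, there are lifts of $v(t)$ and $v'(t)$, homotopic to the core, whose union $\Gamma'$ lies in essential annuli of arbitrarily small area. Every relatively compact component of $\Sigma\setminus\Gamma'$ lies in all these annuli, so there is none. Compactify $\Sigma$ to a sphere by adding two points. Then the complement of $\Gamma'$ has at most two components, and $\Gamma'$ has empty interior.

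A closed immersed curve contains a Jordan curve, namely a shortest closed subarc. Let $\Gamma\subset\Gamma'$ be a Jordan curve. Suppose that one of the lifts leaves $\Gamma$. A maximal subarc outside $\Gamma$ then either contains a second Jordan curve, or is a simple arc with both ends on $\Gamma$. In both cases the complement of $\Gamma'$ would have at least three components.

So both lifts are locally injective maps into $\Gamma$, that is, coverings. Since they are homotopic to the core, they are homeomorphisms onto $\Gamma$ with the same orientation. Hence $v(t)$ and $v'(t)$ coincide. We record that
\begin{equation}\label{emb}
v(t)\text{ lifts to an embedded curve in }\Sigma\text{ for }0<t<T_0 .
\end{equation}

\noindent\emph{Step 3: the maximal solution.}
Lemma~\ref{cont} now applies to every admissible datum. Let $T$ be the supremum of the existence times of all solutions. It is positive by Proposition~\ref{exist}. By Lemma~\ref{cont}, the flows of a smooth approximating sequence are uniformly regular on $(0,T)$. So a subsequence converges to a solution on all of $[0,T)$. Comparison of these flows with a large Wulff shape gives $T<\infty$. This proves (i), and also (ii) for smooth sequences.

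\smallskip\noindent\emph{Step 4: stability.}
For large $j$, $\Sigma$ is a collar of $u_{0,j}$ of depth $d/2$. Take smooth sequences $(\varphi_{j,k},u_{0,j,k})_k$ approximating $(\varphi_j,u_{0,j})$, whose curves lift to embeddings in $\Sigma$. Every diagonal sequence, with $k=k(j)$ large enough, is a smooth approximating sequence for $(\varphi,u_0)$.

Fix $\eps>0$ and $0<t_1<t_2<T$, with $t_1<T_0/4$. Lemma~\ref{cont} applies to all these diagonal sequences. So, for every large $j$ and all sufficiently large $k$, the flows $u_{j,k}$ exist on $[t_1,t_2]$, satisfy a common bound on length and curvature there, and are $\eps$-close to $u$. For fixed $j$ they are also uniformly regular on $(0,t_1]$, by Proposition~\ref{exist}. Letting $k\to\infty$, we find that $T_j\ge t_2$ and that $u_j$ is $\eps$-close to $u$ on $[t_1,t_2)$.
\end{proof}

In particular, when $u_0$ is $\varphi$-regular, the flow constructed in \cite{MNP} is the only $\varphi$-regular flow starting from $u_0$.

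\section{The maximal time of existence}\label{s6}

In this section $u$ is the maximal solution, in a locally Lipschitz parametrization for $t>0$. We denote by $u_j$ the flows of a smooth approximating sequence, passing to a subsequence parametrized as in Lemma~\ref{compact}.

\begin{theo}\label{t2}
For every $t\in(0,T)$, each Cahn--Hoffman field $n$ of $u(t)$ satisfies $\|\kappa_n\|_\infty\ge c/\sqrt{T-t}$. Moreover, there are $x<y\le x+2\pi$ such that $u(x,t)=u(y,t)$ and
\[
\omega\,(T-t)\le|\cA(u(t);x,y)|\le2\omega\,(T-t).
\]
\end{theo}

\begin{proof}
No subsequence of $(u_j)$ is uniformly regular on $(0,T')$ with $T'>T$, since its limit would extend $u$. So the first claim follows from Remark~\ref{restart}.

Suppose that the second claim fails at time $t$. The functions $\cA(u_j(t);x,y)$ converge uniformly on $\{0\le y-x\le2\pi\}$. By compactness there is $\eta>0$ such that, for large $j$, no pair in this set satisfies both
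\[
|u_j(y,t)-u_j(x,t)|\le\eta\quad\text{and}\quad\omega(T-t)-\eta\le|\cA(u_j(t);x,y)|\le2\omega(T-t)+\eta .
\]
The lengths of the $u_j$ are bounded after time $t$. So Lemma~\ref{loop}, with $t_1=t$, gives $\delta,\sigma>0$ such that, for large $j$, $u_j$ satisfies $(G_\delta)$ at all times in $[T-2\sigma,T+\sigma]$ at which it exists. By Proposition~\ref{curv} and (a), the flows exist up to time $T+\sigma$, with uniformly bounded curvature on $[T-\sigma,T+\sigma]$. This is a contradiction.
\end{proof}

The constant $2\omega$ is attained by the shrinking Wulff shape, and in fact by every embedded curve.

\begin{theo}\label{t3}
Let $\varphi$ be any anisotropy, and let $u_0$ be a Jordan curve of measure zero enclosing area $A_0$. Then $T=A_0/(2\omega)$. The curve $u(t)$ is embedded and $\varphi$-regular for $0<t<T$, and it converges to a point as $t\to T$.
\end{theo}

\begin{proof}
We orient $u_0$ counterclockwise and take a collar contained in the plane. We may assume that the $u_j(t)$ are embedded. Let $E_j(t)$ be the closed regions which they bound.

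\smallskip\noindent\emph{Step 1: embeddedness and lifespan.}
By \eqref{emb}, $u(t_1)$ is embedded for small $t_1>0$. Fix such a $t_1$, and let $t_2\in(t_1,T)$. Let $r,\alpha$ be given by Lemma~\ref{compact} on $[t_1,t_2]$. Consider $|u_j(x,t)-u_j(y,t)|$ on the set $\{r\le y-x\le2\pi-r\}$. It is bounded below, uniformly for large $j$, at $t=t_1$ and on the boundary of this set. By (d), it is bounded below on $[t_1,t_2]$. So $u(t)$ is embedded for all $t<T$.

Since $u_0$ has measure zero, $|E_j(0)|\to A_0$. Hence $u(t)$ encloses area $A_0-2\omega t>0$. The only loop of $u(t)$ is the whole curve, so Theorem~\ref{t2} gives $A_0-2\omega t\le2\omega(T-t)$. Therefore $T=A_0/(2\omega)$.

\smallskip\noindent\emph{Step 2: intersections with translates.}
There is $\delta>0$ with the following property, for large $j$ and $0<|h|\le\delta$: the intersection points of $u_j(t_1)$ and $u_j(t_1)+h$ occur in the same cyclic order on both curves. Indeed, for small $\delta$, the solutions of $u_j(y,t_1)=u_j(x,t_1)+h$ satisfy $|y-x|\le r/4$ modulo $2\pi$. Take two solutions with $x<x'$. If $y'\le y$, all four parameters lie in an interval of length $r$, where a linear function of $u_j$ is strictly increasing. This contradicts $u_j(x')-u_j(x)=u_j(y')-u_j(y)$.

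Fix $t>t_1$. For a.e.\ such $h$, Lemma~\ref{trace} follows the intersections at time $t$ back to time $t_1$. The curves are embedded, so the order along each of them is preserved. Thus the two cyclic orders also agree at time $t$.

At each intersection point, one of the two curves enters the region bounded by the other, and it stays there until the next intersection point. Joining these arcs, we obtain a closed curve in $E_j(t)\cap(E_j(t)+h)$ which passes through all the intersection points.

\smallskip\noindent\emph{Step 3: a lower bound for the area.}
Let $D$, $L$ and $\cE$ be the diameter, the length and the value of $\int\kappa_{\varphi_j}^2ds$ for $u_j(t)$. On an arc of length $\rho$ we have $|N(x)-N(x_0)|\le\sqrt{\rho\,\cE}$. So, for $\rho=c/\cE$, we have $\tau\wedge N(x_0)\ge c$ within arc-length $\rho$ of any $x_0$. Decreasing the constant in $\rho$, we may also assume $\rho\le D/10$.

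Choose Cartesian coordinates $(X,Y)$ in which the $X$-width of the curve is at least $D/2$, and in which Step 2 applies to a.e.\ vertical $h$ with $|h|\le\delta$. Let $x_0$ be a minimum point of $X$. Then $X$ and $Y'=(\,\cdot\,)\wedge N(x_0)$ are linear coordinates. Within arc-length $\rho$ of $x_0$, the curve is a graph $X=g(Y')$ over an interval of radius at least $c\rho$ around a minimum point of $g$. By the intermediate value theorem, every vertical $h$ with $|h|\le c\rho$ is a chord of this arc. The same holds near a maximum point of $X$.

Put $b=\min\{\delta,c\rho\}$. By Step 2, there is an interval $I$ of length $D/4$ such that, for a.e.\ vertical $h$ with $|h|\le b$, the set $E_j(t)\cap(E_j(t)+h)$ meets every vertical line over $I$. So the vertical slices $S_X$ of $E_j(t)$ satisfy $|S_X-S_X|\ge b$ for $X\in I$.

For a.e.\ $X$, the slice $S_X$ consists of $m(X)$ intervals, with $\int m\,dX\le L$. Since $|S_X-S_X|\le2m(X)|S_X|$, we obtain
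\begin{equation}\label{area}
|E_j(t)|\ge\frac b2\int_I\frac{dX}{m(X)}\ge c\,\frac{D^2}{L}\min\Big\{\delta,\frac c{\cE}\Big\}.
\end{equation}

\noindent\emph{Step 4: conclusion.}
The convex hulls of the curves $u(t)$ decrease. Suppose that their diameters do not tend to zero. We know that $|E_j(t)|\to2\omega(T-t)$ and that the lengths are bounded after $t_1$. So \eqref{area} gives $t_2<T$ and $\beta>0$ such that, for each $t_3\in(t_2,T)$ and all large $j$,
\[
\cE_j(t)\ge\frac{\beta}{T-t}\qquad\text{on }[t_2,t_3].
\]
For $t_3$ close to $T$, this contradicts the bound $\int_{t_1}^{t_3}\cE_j\,dt\le CL(u_j(t_1))$.
\end{proof}

\begin{rem}\label{sharp}
Let $u_0$ be a Jordan curve of positive measure $\mu$, and approximate it by smooth Jordan curves from the inside and from the outside. The areas enclosed by the two sequences of solutions differ by $\mu$ in the limit, at all small times. So they cannot converge to the same flow. Thus, for every $\varphi$, Theorem~\ref{t1} holds for a Jordan curve if and only if the curve has measure zero.
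\end{rem}

We have not addressed the existence of solutions for data of positive measure, the continuation of immersed solutions past $T$, or the limiting shape in Theorem~\ref{t3}. The symmetry $\varphi(-p)=\varphi(p)$, which is also assumed in \cite{MNP}, is used throughout.

\end{document}
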